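\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\hyp}[2]{\par\medskip\noindent(#1)\quad #2\par\medskip}
\newcommand{\case}[1]{\par\medskip\noindent #1\par\smallskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}

\title{Bifurcation from a normally degenerate circle:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circle of equilibria is normally degenerate when the linearised system has
a kernel larger than the tangent line. For uniform degeneracy of corank $1$
and a generic two-parameter perturbation, Chillingworth and Sbano used
singularity theory to describe the bifurcation set, extending results of Hale
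and Taboas.

In this paper we obtain that description from the Implicit Function Theorem,
for all degrees of degeneracy at once. One of the two reduced equations is
solved for the polar angle of the parameter. The bifurcations are then the
critical points of this angle along a plane curve, and they can be read off in
two coordinate charts. The calculation also corrects four details in the
earlier statements, and we give examples to show that the corrections are
needed.
\end{abstract}

\section{The problem and its background}

\subsection{Introduction}
Let $X_\eps$ be a smooth ($C^\infty$) family of vector fields with parameter
$\eps\in\br^2$, and suppose that $X_0$ vanishes on a compact $1$-dimensional
manifold $S$. Suppose also that at each point of $S$ the kernel of the
linearisation contains exactly one direction besides the tangent to $S$, and
that the degeneracy in this direction has the same finite degree $m\ge2$ all
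along $S$. We wish to know how the equilibria near $S$ appear and disappear as
$\eps$ travels round a small circle about the origin.

The answer is the main result of Chillingworth and Sbano, given in
\cite[Theorem~4.3]{CS} for $m=2$ and in \cite[Theorem~4.6]{CS} for $m>2$.
Generically the bifurcation set is made up of finitely many arcs from the
origin, called \emph{fold}, \emph{end} and \emph{hysteresis} arcs according to
what happens across them. For $m=2$ they also list \emph{intersection} arcs,
on which two equilibria lie over the same point of $S$. Their proof brings the
problem to a normal form by a versal deformation theorem made global along
$S$. It then eliminates the normal variable by a resultant, and studies the
apparent outline of the resulting singular surface with the help of stratified
transversality and the Morse and Splitting Lemmas.

Our purpose is to prove both theorems together without any of this machinery.
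We eliminate a parameter and keep the normal variable, so that only smooth
curves and functions of one variable remain.

\subsubsection{Earlier work.}
Normal degeneracy was first treated by Hale and Taboas~\cite{HT2}, by analytic
methods and without the intersection arcs. We know that paper only through the
account in~\cite{CS}, and claim no priority over it for any individual
calculation. For a normally \emph{non}degenerate circle it is classical to
solve for a ratio of the parameters and to find the bifurcation curves from
its maxima and minima: see \cite{HT1}, \cite[Ch.~11]{CH} and \cite{GBD}. Our
argument is an adaptation of that idea. The possibility of solving for a
parameter is also noted in \cite[\S4.4]{CS}, but not followed up. From
\cite{CS} we take the setting, the names of the arcs, the use of polar
coordinates, and the observation that we reprove as Lemma~\ref{l:arc}.

\subsubsection{Amendments to the statements.}\label{sss:amend}
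Four details of the two theorems, as they appear in the arXiv version
\cite{CS}, cannot be proved as written. Counterexamples are given in
Section~\ref{s:ex}.
\begin{enumerate}
\item[(a)] The two end arcs of a pair create solutions in \emph{opposite}
senses of rotation. Theorem~4.3 of \cite{CS} has the same sense, although
Proposition~4.2 and Theorem~4.6 there agree with us.
\item[(b)] For $m>2$ the end and hysteresis arcs have contact of order
$m/(m-1)$ with their tangents. The stated order $(m+1)/m$ is exact for fold
arcs, but is only a lower bound for these.
\item[(c)] At an intersection arc two solutions pass through the same normal
fibre, but their components in the degenerate direction do not vanish.
\item[(d)] For $m=2$ the hypotheses of \cite{CS} do not ensure that the pair
created at an end arc is born away from $S$. We give a condition that does.
\end{enumerate}
With these amendments Theorem~\ref{t:main} below contains both theorems, and
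it needs slightly weaker hypotheses.

\subsection{Plan of the argument}
In Section~\ref{s:red} we reduce to two scalar equations, and in
Section~\ref{s:angle} we solve the first of them for the angle. In
Section~\ref{s:bif} we find the critical points of the angle and assemble the
theorem. Section~\ref{s:ex} contains the examples. The Appendix, which is not
used in the proof, checks that the hypotheses of \cite{CS} imply ours.

\section{Reduction to two equations}\label{s:red}

The setting is that of \cite[\S2]{CS}. The normal bundle of $S$ splits
smoothly as $K\oplus L$, where $K$ is the line bundle of extra kernel
directions, and the finite-dimensional bundles involved are taken to be
trivial. A point near $S$ has coordinates $(x,y,z)$ with $x\in S$,
$y\in\br\cong K_x$ and $z\in L_x$. Thus it lies in $L$ when $y=0$. We write
$\kappa(x,y,z)=(x,-y,z)$.

The equation $X_\eps=0$ splits into two scalar equations and a complementary
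equation whose $z$-derivative is invertible along $S$. By the Implicit
Function Theorem (IFT) and the compactness of $S$, the latter has a unique
small solution $z=\sigma(\eps,x,y)$. Since $X_0$ vanishes on $S$ and $K$ lies
in the kernel,
\begin{equation}\label{e:sigma}
\sigma=O(|\eps|+y^2).
\end{equation}
Substitution in the scalar equations leaves $F(\eps,x,y)=0\in\br^2$. This is
the usual Lyapunov--Schmidt reduction. Call a solution \emph{degenerate} if
the Jacobian of $F$ in $(x,y)$ is singular there; by block elimination this
means that the corresponding zero of $X_\eps$ is degenerate. The
\emph{bifurcation set} consists of the small $\eps$ for which there is a
degenerate solution near $S$.

Uniform degeneracy of degree $m$ means that $F(0,x,y)=y^mv(y)$ with
$v(0)\ne0\in\br^2$. After multiplying $F$ by the invertible matrix with rows
$v^\perp$ and $v/|v|^2$ we have
\begin{equation}\label{e:F0}
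F(0,x,y)=(0,y^m).
\end{equation}
From now on $F=(F_1,F_2)$ is any smooth map, defined near
$0\times S\times0$, that satisfies (\ref{e:F0}).

\section{The angle function}\label{s:angle}

\subsection{Solving for the angle}
Put $e(\theta)=(\cos\theta,\sin\theta)$ and $\eps=\rho\,e(\theta)$, where
$\rho$ may have either sign. In both cases $\eps$ turns anticlockwise as
$\theta$ increases. By (\ref{e:F0}),
\begin{equation}\label{e:fg}
F(\rho\,e(\theta),x,y)=(\rho f,\;y^m+\rho g)
\end{equation}
with $f,g$ smooth functions of $(\rho,\theta,x,y)$. In particular, solutions
near $S$ satisfy $y=O(|\eps|^{1/m})$. Our first generic hypothesis is:

\hyp{G1}{The gradient $A(x)=\nabla_\eps F_1(0,x,0)$ is nonzero for every
$x\in S$.}

\noindent
Define $\theta_0:S\to\br/2\pi\bz$ by $A=|A|\,e(\theta_0+\pi/2)$. Then
$f(0,\theta,x,0)=|A(x)|\sin(\theta-\theta_0(x))$ has just two zeros in
$\theta$, both simple. By the IFT and compactness, for small $(\rho,y)$ the
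equation $f=0$ still has just two roots. One is a smooth function
\[
\theta=\Theta(\rho,x,y),\qquad \Theta(0,x,0)=\theta_0(x),
\]
and the other is near $\theta_0(x)+\pi$. Let
\[
G(\rho,x,y)=g(\rho,\Theta(\rho,x,y),x,y),\qquad P=y^m+\rho G,\qquad
C_\rho=\{(x,y):P(\rho,x,y)=0\}.
\]

\begin{lem}\label{l:angle}
The map $(\rho,x,y)\mapsto(\rho\,e(\Theta),x,y)$ is a bijection from the
points with $\rho\ne0$ and $(x,y)\in C_\rho$ to the solutions of $F=0$ with
$\eps\ne0$, all taken near $0\times S\times0$. A solution is degenerate if and
only if $d\Theta\wedge dP=0$, the differentials being taken in $(x,y)$.
\end{lem}

\begin{proof}
A nonzero $\eps$ has two polar representations, $(\rho,\theta)$ and
$(-\rho,\theta+\pi)$. If $F_1(\eps,x,y)=0$ then $f$ vanishes at both, and
exactly one has its angle near $\theta_0(x)$. That angle is
$\Theta(\rho,x,y)$, and the equation $F_2=0$ becomes $P=0$. The converse is
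clear from (\ref{e:fg}). At a solution we have
$dF_1=-\rho f_\theta\,d\Theta$ and $dF_2=dP-\rho g_\theta\,d\Theta$, so
$dF_1\wedge dF_2=-\rho f_\theta\,d\Theta\wedge dP$, where
$\rho f_\theta\ne0$.
\end{proof}

We shall see that $dP\ne0$ on $C_\rho$ for small $\rho\ne0$. Hence $C_\rho$ is
a smooth curve, and \emph{the degenerate solutions are the critical points of
$\Theta|C_\rho$}. A nondegenerate critical point is a saddle-node (fold)
bifurcation of solutions. As $\eps$ turns anticlockwise, a pair of solutions
is created at a minimum and destroyed at a maximum.

\subsection{Arcs in the parameter plane}
An arc from the origin has \emph{contact of order} $p$ with a line if its
distance from the line is comparable to $|\eps|^p$, and of order \emph{at
least} $p$ if that distance is $O(|\eps|^p)$. The next fact is essentially
\cite[Proposition~3.10]{CS}.

\begin{lem}\label{l:arc}
Let $\rho(t)=ct^n+O(t^{n+1})$ and $\theta(t)$ be smooth, with $c\ne0$ and
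$n\ge1$. The halves $t\ge0$ and $t\le0$ of the path $\rho(t)e(\theta(t))$ are
$C^1$ arcs, having contact of order at least $(n+1)/n$ with the line
$\br\,e(\theta(0))$. For $n$ even they leave the origin in the same direction;
for $n$ odd they leave in opposite directions and form a $C^1$ curve. If
$\theta'(0)\ne0$ the order is exactly $(n+1)/n$, and for $n$ even the arcs
form a cusp.
\end{lem}

\begin{proof}
Rotate so that $\theta(0)=0$. The path is then
$\bigl(ct^n+O(t^{n+1}),\;c\,\theta'(0)t^{n+1}+O(t^{n+2})\bigr)$, and each half
is a graph over the first coordinate with slope $O(t)$. All the assertions
follow from this expression.
\end{proof}

\subsection{The remaining hypotheses}
Everything will be determined by $\theta_0$ and three further functions on
$S$, namely
\begin{equation}\label{e:data}
\gamma=G=g,\qquad \beta=\Theta_y=-f_y/f_\theta,\qquad J=f_xg_y-f_yg_x,
\end{equation}
evaluated at $\rho=y=0$ and $\theta=\theta_0(x)$. We assume:

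\hyp{G2}{The product $\gamma\,\theta_0'$ has only simple zeros.}
\hyp{G3}{If $m>2$, then $J\ne0$ at the zeros of $\gamma$.}

\noindent
For the intersection arcs alone we shall also need:

\hyp{G4}{The zeros of $\beta$ are simple, and $\gamma\,\theta_0'\ne0$ at each
of them.}

\section{The bifurcation set}\label{s:bif}

We use one chart where $\gamma\ne0$ and another near each zero of $\gamma$.
Throughout, $\rho$ is small and nonzero, and ``critical point'' refers to
$\Theta|C_\rho$.

\subsection{The chart where $\gamma\ne0$}
Over a compact interval of $S$ on which $\gamma$ has constant sign
$\eta=\pm1$, replace $y$ by the coordinate $t=y\,|G|^{-1/m}$. Then
$P=|G|\,(t^m+\eta\rho)$. So $dP\ne0$ on $C_\rho$, and $C_\rho$ consists of the
lines $t=\mathrm{const}$ for which
\[
\rho=-\eta t^m .
\]
Let $\vartheta(t,x)$ be the value of $\Theta$ on the line labelled $t$. It is
smooth also at $t=0$, and since $m\ge2$,
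\begin{equation}\label{e:sheet}
y=t\,|\gamma(x)|^{1/m}+O(t^2),\qquad
\vartheta(t,x)=\theta_0(x)+t\,\beta(x)|\gamma(x)|^{1/m}+O(t^2).
\end{equation}

\case{(\emph{i})\quad Regular points.}
On a compact interval where $\theta_0'\ne0$ we have $\vartheta_x\ne0$ for
small $t$, so there are no critical points.

\case{(\emph{ii})\quad Fold points: $\theta_0'(x_0)=0$.}

\begin{prop}\label{p:fold}
The critical points near $x_0$ are given by a smooth function $x=\xi(t)$ with
$\xi(0)=x_0$, for $t\ne0$. They are nondegenerate, and are either all minima
or all maxima. The critical value $\theta(t)$ satisfies
$\theta'(0)=\beta(x_0)|\gamma(x_0)|^{1/m}$.
\end{prop}

\begin{proof}
By (G2) we have $\vartheta_{xx}(0,x_0)=\theta_0''(x_0)\ne0$. So the IFT solves
$\vartheta_x=0$ as $x=\xi(t)$, and $\vartheta_{xx}$ keeps its sign. Finally
$\theta(t)=\vartheta(t,\xi(t))$ gives $\theta'(0)=\vartheta_t(0,x_0)$, which
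is read from (\ref{e:sheet}).
\end{proof}

\case{(\emph{iii})\quad Intersection points: $\beta(x_0)=0$, with $m$ even.}

\begin{prop}\label{p:int}
Assume {\rm(G4)}. Near $x_0$ the equation $\vartheta(t,x)=\vartheta(-t,x)$
holds for $t\ne0$ exactly on a smooth curve $x=\xi(t)$ with
$\xi(-t)=\xi(t)$ and $\xi(0)=x_0$. On this curve the two derivatives
$\vartheta_x(\pm t,x)$ are nonzero and unequal.
\end{prop}

\begin{proof}
Write $\vartheta(t,x)-\vartheta(-t,x)=2tD(t,x)$, with $D$ smooth and even in
$t$. By (\ref{e:sheet}) the function $D(0,\cdot)=\beta|\gamma|^{1/m}$ has a
simple zero at $x_0$, and the IFT gives $\xi$. The two derivatives are close
to $\theta_0'(x_0)\ne0$, and they differ by $2tD_x\ne0$.
\end{proof}

\subsection{The chart at a zero of $\gamma$}
Let $\gamma(x_0)=0$. By (G2) both $\gamma'(x_0)$ and $\theta_0'(x_0)$ are
nonzero. We may therefore replace $x$ by the coordinate $u=G$, and write
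$\Theta=\Psi(\rho,u,y)$. At the origin of these coordinates the chain rule
gives
\begin{equation}\label{e:psi}
\Psi_u=\frac{\theta_0'}{\gamma'}\ne0,\qquad
\Psi_y=\frac{\Theta_yG_x-\Theta_xG_y}{\gamma'}=\frac{J}{f_\theta\gamma'} .
\end{equation}
Now $P=y^m+\rho u$, so again $dP\ne0$. Fix a small $\delta>0$. The part of
$C_\rho$ with $|u|\le\delta$ is the graph $u=-y^m/\rho$ over the interval
$|y|^m\le\delta|\rho|$, and on it $\Theta$ becomes the function
\begin{equation}\label{e:phi}
\varphi_\rho(y)=\Psi(\rho,-y^m/\rho,y).
\end{equation}

\begin{prop}\label{p:end}
The critical points near $x_0$ are the points $t\ne0$ of a smooth path
$(\rho,u,y)(t)$ through the origin, with $\rho=ct^{m-1}+O(t^m)$ and $c\ne0$.
They are nondegenerate, being minima for one sign of $t$ and maxima for the
other. If $J(x_0)\ne0$ they have $y\ne0$. If $m>2$ the critical value
$\theta(t)$ satisfies $\theta'(0)\ne0$.
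\end{prop}

\begin{proof}
The condition $\varphi_\rho'=0$ reads
\begin{equation}\label{e:crit}
m\,y^{m-1}\Psi_u=\rho\,\Psi_y .
\end{equation}
By (\ref{e:psi}) this forces $y\ne0$ if $J(x_0)\ne0$. When (\ref{e:crit})
holds we have $m\Psi_uP=\rho\,(mu\Psi_u+y\Psi_y)$, so the equation $P=0$ can
be replaced by
\begin{equation}\label{e:euler}
m\,u\,\Psi_u+y\,\Psi_y=0 .
\end{equation}
The IFT solves (\ref{e:euler}) for $u$ as a function of $(\rho,y)$. Substitute
this in (\ref{e:crit}) and apply the IFT again, as follows. If $m=2$, then
since $\Psi_u\ne0$ we can solve for $y$ in terms of $t=\rho$, and $c=1$. If
$m>2$, then since $\Psi_y\ne0$ by (G3) we can solve for $\rho$ in terms of
$t=y$, and (\ref{e:crit}) gives $c=m\Psi_u/\Psi_y$ at the origin. In both
cases $y^{m-2}/\rho=1/(ct)+O(1)$ on the path.

At a critical point the slope $du/dy=-\Psi_y/\Psi_u$ of the graph is bounded.
Differentiating (\ref{e:phi}) twice therefore gives
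\[
\varphi_\rho''=\Psi_u\,\frac{d^2u}{dy^2}+O(1)
   =-\frac{m(m-1)\Psi_u}{ct}+O(1),
\]
which is nonzero for small $t$ and changes sign with $t$. Lastly, for $m>2$ we
have $\rho'(0)=0$ and $y'(0)=1$, while (\ref{e:euler}) gives
$\Psi_u\,u'(0)=-\Psi_y/m$. Hence $\theta'(0)=(1-1/m)\Psi_y\ne0$.
\end{proof}

\subsection{The global picture}
We now put the two charts together. Arcs that come from different points of
$S$ may happen to coincide; the corresponding events then take place
simultaneously.

\begin{theo}\label{t:main}
Let $m\ge2$ and assume {\rm(G1)--(G3)}. Near the origin the bifurcation set
consists of the origin and finitely many $C^1$ arcs issuing from it. There are
two arcs for each zero $x_0$ of $\gamma\,\theta_0'$, both tangent to the line
$\br\,e(\theta_0(x_0))$. As $\eps$ rotates about the origin, the solutions
near $x_0$ behave as follows.

\medskip\noindent
\emph{Fold arcs} $(\theta_0'(x_0)=0)$.\quad
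These leave the origin in the same direction if $m$ is even, and in opposite
directions if $m$ is odd. Their order of contact with the tangent is at least
$(m+1)/m$. If $\beta(x_0)\ne0$ it is exactly $(m+1)/m$, and for $m$ even they
form a cusp. At each arc a saddle-node bifurcation creates a pair of solutions
with $y\ne0$, in the same sense of rotation for both arcs. For $m$ even, the
second pair is created close to the $\kappa$-images of the first.

\medskip\noindent
\emph{End arcs} $(\gamma(x_0)=0$, $m$ even$)$.\quad
These leave in opposite directions and form a $C^1$ curve. At each a
saddle-node bifurcation creates a pair of solutions, in opposite senses of
rotation for the two arcs. Each has a companion arc with the same tangent, on
which a solution lies in $L$. If $J(x_0)\ne0$, which is automatic for $m>2$,
the pair is created with $y\ne0$, and exactly one of its members passes
through $L$ when $\eps$ goes on to cross the companion arc.

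\medskip\noindent
\emph{Hysteresis arcs} $(\gamma(x_0)=0$, $m$ odd$)$.\quad
These leave in the same direction and form a cusp. A saddle-node bifurcation
at the first arc creates a pair of solutions. At the second arc one member of
the pair meets the solution already present, and these two disappear in
another saddle-node bifurcation.

\medskip\noindent
End and hysteresis arcs have contact of order exactly $m/(m-1)$ if $m>2$, and
at least $2$ if $m=2$.

\medskip\noindent
\emph{Intersection arcs} $(m$ even, assuming also {\rm(G4))}.\quad
The small $\eps\ne0$ for which two distinct solutions have the same $x$ form
finitely many $C^1$ arcs from the origin, one for each zero of $\beta$. The
two solutions are nondegenerate and have $y$-components of opposite signs. As
$\eps$ rotates through the arc with nonzero speed, they cross their common
normal fibre with nonzero and unequal velocities.
\end{theo}

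\begin{proof}
By (G2) and compactness, $\gamma\,\theta_0'$ has finitely many zeros. Outside
small intervals around them, $S$ is covered by finitely many intervals of
regular points. So by Lemma~\ref{l:angle} the degenerate solutions with small
$\eps\ne0$ are exactly those found in Propositions~\ref{p:fold}
and~\ref{p:end}. Lemma~\ref{l:arc}, with $n=m$ and $n=m-1$ respectively, gives
the directions of the arcs and their orders of contact. The senses of rotation
follow from the types of the critical points, which agree for the two signs of
$t$ in Proposition~\ref{p:fold} and differ in Proposition~\ref{p:end}.

At a fold point with $m$ even, the two pairs lie on the lines $t$ and $-t$.
By (\ref{e:sigma}) and (\ref{e:sheet}) these lines are $\kappa$-images of each
other up to $O(t^2)$. The two critical values differ by $O(t)$ and
$\vartheta_{xx}$ is bounded away from zero. So the first pair still has
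$x=x_0+O(|t|^{1/2})$ when the second appears at $x=x_0+O(t)$.

At a zero of $\gamma$ with $m$ even, each small $\rho\ne0$ corresponds to one
value of $t$. Thus $\varphi_\rho$ has a single critical point, and the two
solutions move along the monotone branches on either side of it. The only
point of the graph with $y=0$ is $u=y=0$, so the companion arcs are the halves
of the path $\rho\,e(\Psi(\rho,0,0))$. If $J(x_0)\ne0$ this point is not the
critical point, and so lies on exactly one branch.

At a zero of $\gamma$ with $m$ odd, there are no critical points when
$c\rho<0$. When $c\rho>0$ the function $\varphi_\rho$ has exactly two, a
minimum and a maximum, and is strictly monotone on each of the three remaining
intervals. As $\rho\to0$ both critical values tend to $\theta_0(x_0)$. The
values at the ends of the domain tend to $\Psi(0,\pm\delta,0)$, which lie on
opposite sides of $\theta_0(x_0)$. The graph is therefore S-shaped, with
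$1,3,1$ solutions in turn, and the middle branch joins the two saddle-nodes.

Finally, two distinct solutions with the same $\eps\ne0$ and the same $x$ have
the same $\rho$ and the same value of $\Theta$. By Rolle's theorem $\Theta_y$
vanishes between them, so $x$ is near a zero of $\beta$. By (G4) we are then
in the first chart, and the solutions lie on the lines $t$ and $-t$.
Proposition~\ref{p:int} and Lemma~\ref{l:arc} give the arc
$-\eta t^m e(\vartheta(t,\xi(t)))$, $t\ge0$. The two velocities are
$dx/d\theta=1/\vartheta_x(\pm t,\xi(t))$.
\end{proof}

\section{Examples}\label{s:ex}

These examples justify Section~\ref{sss:amend}. Each is a vector field on the
cylinder $S\times\br$, with $S=\br/2\pi\bz$, so that $L=S$. Each is already in
the normal form of \cite{CS} and satisfies the hypotheses made there, which we
recall in the Appendix.

\begin{description}
\item[Example 1]\quad
$F=\bigl(\eps_2-\eps_1(\sin x+y),\;y^m-\eps_1\sin x\bigr)$.

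Here $\tan\theta_0=\sin x$ and $\gamma=-\cos\theta_0\sin x$, while $\beta$
never vanishes and $J=-\cos^2\theta_0\cos x$. Near the zero $x=0$ of $\gamma$
we eliminate $\sin x$ and find $y^m+\eps_1y=\eps_2$. The arcs are therefore
\[
(\eps_1,\eps_2)=\bigl(-my^{m-1},\,(1-m)y^m\bigr).
\]
Their order of contact is $m/(m-1)$, which shows (b). For $m=2$ the solutions
exist above the parabola $\eps_2=-\eps_1^2/4$. An anticlockwise rotation
enters this region on the right and leaves it on the left, which shows (a).

\item[Example 2]\quad
$F=\bigl(\eps_2-\eps_1(1+y)\sin x,\;y^2-\eps_1\bigr)$.

Here $\gamma$ never vanishes and $\beta=\cos^2\theta_0\sin x$. The positive
$\eps_1$-axis is an intersection arc, with solutions
$(x,y)=(0,\pm\sqrt{\eps_1})$. Yet no solution with $\eps\ne0$ has $y=0$, which
shows (c).

\item[Example 3]\quad
$F=\bigl(\eps_2+\eps_1^2-\eps_1(\sin x+y),\;y^2+\eps_2\bigr)$.

Here $\gamma=\sin\theta_0$ vanishes at $x=0$, and $J=0$. The term $\eps_1^2$
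makes hypothesis (H$2'$) of \cite{CS} hold. The end arcs lie along $\eps_2=0$,
and the pair $y=\pm\sqrt{-\eps_2}$ is born on $S$, which shows (d).
\end{description}

\section{Appendix: comparison of hypotheses}

The hypotheses of \cite{CS}, and the coordinate $y$ in the two theorems there,
refer to a map of the special form
\[
F=\bigl(a_0+a_1y+\dots+a_{m-1}y^{m-1},\;
        \bar a_0+\bar a_1y+\dots+\bar a_{m-2}y^{m-2}+y^m\bigr),
\]
whose coefficients are functions of $(\eps,x)$ vanishing at $\eps=0$. Such a
map satisfies (\ref{e:F0}), so our argument applies to it directly. Write
$a_i=\rho b_i+\rho^2c_i+O(\rho^3)$, and similarly for $\bar a_i$. At
$\rho=y=0$ we have
\[
(f,\,f_y,\,g,\,g_y)=(b_0,\,b_1,\,\bar b_0,\,\bar b_1).
\]
For $m=2$ we have $\bar b_1=0$, and \cite{CS} calls the other three functions
$b_1,b_2,b_3$. All four change sign under $\theta\mapsto\theta+\pi$. Let $B$
be the zero set of $b_0$ in the space of pairs $(\theta,x)$.

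In both theorems the hypotheses require $B$ to be a smooth curve, and this
implies (G1). Indeed, if $A(x_0)=0$ then $B$ contains the whole circle
$x=x_0$. It also meets every neighbouring circle, so it cannot be a
$1$-dimensional submanifold. Thus $B$ is the union of the graphs of $\theta_0$
and $\theta_0+\pi$. The folds of its projection to the $\theta$-circle are the
simple zeros of $\theta_0'$. The regular zeros of $(b_0,\bar b_0)$ and of
$(b_0,b_1)$ correspond to the simple zeros of $\gamma$ and of $\beta$
respectively.

\subsection{The case $m=2$}
Hypothesis (H1) is transversality of $(b_0,b_1,\bar b_0)$ to the strata of a
half-plane. In view of the sign symmetry, it says that $0$ is a regular value
of $b_0$, and that the zeros of $\gamma$ and $\beta$ are simple and distinct.
Hypothesis (H2) says that the zeros of $\theta_0'$ are simple and are not
zeros of $\gamma$, and (H3) says that they are not zeros of $\beta$. So (G1),
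(G2) and (G4) hold, (G3) is vacuous, and $\beta\ne0$ at the fold points. We do
not need (H$2'$), which asks that
$\partial_x(2b_0c_0+b_1^2\bar b_0)\ne0$ at the zeros of $\gamma$.

\subsection{The case $m>2$}
The case analysis of \cite[\S4.2]{CS} admits folds only where
$b_1\bar b_0\ne0$, and zeros of $\bar b_0$ on $B$ only where $b_1\ne0$. We
read these restrictions as part of the hypotheses. (The exact order of contact
needs some such restriction: the fold arcs of
$(\eps_2-\eps_1(\sin x+y^2),\,y^m-\eps_1)$ have order $(m+2)/m$.) Hypotheses
H$2_m(i)$ and H$1_m(ii)$ then give (G1) and (G2), with $\beta\ne0$ at the fold
points. We do not need H$1_m(iii)$.

It remains to deduce (G3) from H$2_m(ii)$. That hypothesis says that
$\partial_xb_0\cdot\partial_x\bar p\ne0$ where $b_0=\bar b_0=0$. Here $\bar p$
is the coefficient of $\rho^{m+1}$ in the resultant $R=\prod_iF_1(y_i)$, the
product being over the roots $y_i$ of the polynomial $F_2$. The only term of
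$R$ of degree at most $m$ is $a_0^m$. Suppose first that $\bar a_1\ne0$. To
first order in $\bar a_0$ one root is $-\bar a_0/\bar a_1$, and at
$\bar a_0=0$ the others have product $(-1)^{m-1}\bar a_1$. Hence the part of
$R$ that is linear in $(a_0,\bar a_0)$ equals
\[
(-1)^{m-1}(a_0\bar a_1-a_1\bar a_0)
\bigl(a_1^{m-1}+\text{terms of higher degree}\bigr),
\]
and this polynomial identity extends to $\bar a_1=0$. Since $m>2$, the other
terms of $R$ contribute to $\bar p$ only at second order in
$(b_0,\bar b_0)$. So where $b_0=\bar b_0=0$ we have
\[
\partial_x\bar p
=(-b_1)^{m-1}\bigl(\bar b_1\,\partial_xb_0-b_1\,\partial_x\bar b_0\bigr)
=(-b_1)^{m-1}J,
\]
and (G3) follows.

\begin{thebibliography}{9}

\bibitem{CS}
D.R.J.~Chillingworth and L.~Sbano,
Bifurcation from a normally degenerate manifold,
arXiv:0809.3521 (2008). Our numbering and comments refer to this version.

\bibitem{CH}
S.-N.~Chow and J.K.~Hale,
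\emph{Methods of Bifurcation Theory},
Springer, New York, 1982.

\bibitem{GBD}
G.~Gentile, M.V.~Bartuccelli and J.H.B.~Deane,
Bifurcation curves of subharmonic solutions,
arXiv:math/0604098 (2006).

\bibitem{HT1}
J.K.~Hale and P.Z.~Taboas,
Interaction of damping and forcing in a second order equation,
\emph{Nonlinear Anal.} \textbf{2} (1978), 77--84.

\bibitem{HT2}
J.K.~Hale and P.Z.~Taboas,
Bifurcation near degenerate families,
\emph{Applicable Anal.} \textbf{11} (1980), 21--37.

\end{thebibliography}

\end{document}
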